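\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\tr}{tr}
\newcommand{\toas}{\xrightarrow{\rm a.s.}}
\def\E{{\rm E}}
\def\C{\mathbf{C}_N}
\def\I{\mathbf{I}_N}
\def\Chat{\hat{\mathbf{C}}_N}
\def\Shat{\hat{\mathbf{S}}_N}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\D{\mathbf{D}}
\def\G{\mathbf{G}}
\def\bP{\mathbf{P}}
\def\R{\mathbf{R}}
\def\T{\mathbf{T}}
\def\W{\mathbf{W}}
\def\X{\mathbf{X}}
\def\Z{\mathbf{Z}}
\def\ba{\mathbf{a}}
\def\e{\mathbf{e}}
\def\h{\mathbf{h}}
\def\q{\mathbf{q}}
\def\br{\mathbf{r}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}

\title{A Short Proof of the Large Dimensional Equivalent of Robust M-Estimators of Covariance with Outliers}
\author{Claude}
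\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morales-Jimenez, Couillet and McKay showed that Maronna's M-estimator of scatter, computed from large dimensional samples mixed with deterministic outliers, is close in spectral norm to a sample covariance matrix with deterministic weights. We give a short proof of their theorem under its original hypotheses. The proof has two ingredients. The first is an elementary comparison lemma, which yields the existence and uniqueness of both the weights and the estimator, and traps the estimator between two multiples of its equivalent. The second is a martingale estimate, obtained by inserting the samples one at a time, which treats legitimate and outlying data together. No deterministic equivalent is imported from the literature, and no leave-one-out version of the estimator is needed.
\end{abstract}

\section{Introduction}
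\label{sec:intro}

Covariance matrices must often be estimated from a number $n$ of samples that is comparable to their dimension $N$, and from data that are partly corrupted. Random matrix theory addresses the first difficulty. The robust M-estimators of Huber \cite{Huber}, Maronna \cite{Maronna} and Tyler \cite{Tyler} address the second. The two are not easily combined, because a robust estimator solves an implicit equation in which the weight of each sample depends on all the others.

For Maronna's estimator this obstacle was overcome by Couillet, Pascal and Silverstein, first for samples with independent entries \cite{CPS14} and then for elliptical samples \cite{CPS15}; see also \cite{ZCS}. Morales-Jimenez, Couillet and McKay \cite{MCM} then allowed a fraction of the data to be deterministic outliers. Their main theorem says that the estimator asymptotically gives one common weight to the legitimate samples and an individual, computable weight to each outlier. Later work has treated regularized estimators \cite{Auguin}, regularized estimators for concentrated random vectors \cite{LC}, and non-asymptotic bounds for uncontaminated data \cite{RKN}. These works concern different models, and the only proof of the theorem of \cite{MCM} known to us is the original one.

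That proof rewrites the estimator in leave-one-out form, following \cite{CPS15}, and controls the extreme ratios between true and limiting weights by contradiction along nested subsequences. It rests on two separate random matrix lemmas. The one for legitimate samples uses the deterministic equivalent of \cite{Wagner} and a lower bound from \cite{CPS14} on the spectra of all leave-one-out matrices. The one for outliers calls for an adaptation of a bilinear form estimate from \cite{Hachem}. Existence and uniqueness of the estimator are taken from \cite{KT}.

The present article replaces these steps by two lemmas, both proved in full. Each builds on a known idea. The comparison lemma is Yates' argument for standard interference functions \cite{Yates}, which \cite{MCM} uses to define the weights. We also apply it to the estimator itself, as was done without outliers in \cite{CPS14}. Showing that deterministic weights nearly solve the estimating equation, and concluding by stability, is also the strategy of \cite{ZCS,LC,RKN}. The second lemma follows a resolvent as rank-one terms are added. This idea goes back to Mar\v{c}enko and Pastur \cite{MP}, and our version is closest to the martingale interpolation used by Cheng and Montanari \cite{CM} for ridge regression. Our contribution is to start the interpolation exactly at the matrix that defines the weights, with a regularization chosen so as not to move this starting point. One Gronwall inequality then delivers all the quadratic forms that the comparison lemma needs.

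Section~\ref{sec:model} sets up the model, Section~\ref{sec:main} states the theorem and explains the argument, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendices.

\medskip
\textit{Notations:} We write $(\cdot)^\dagger$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|Y\|_p=(\E|Y|^p)^{1/p}$ for a random variable $Y$. Hermitian matrices are ordered by $\preceq$ and have eigenvalues $\lambda_1\le\dots\le\lambda_N$. Inequalities between vectors are entrywise. The letter $K$ denotes a constant that does not depend on $n$ and may change from line to line.

\section{System Model and Motivation}
\label{sec:model}

The model is that of \cite{MCM}. We observe $n$ vectors of $\mathbb{C}^N$,
\[
 (\z_1,\ldots,\z_n)=(\y_1,\ldots,\y_m,\ba_1,\ldots,\ba_{n-m}),\qquad m=(1-\varepsilon_n)n .
\]
The outliers $\ba_j$ are deterministic. The legitimate samples are $\y_i=\C^{1/2}\x_i$, with $\C\succ0$ deterministic. The entries of $\X=[\x_1,\ldots,\x_m]$ are independent, with mean zero, variance one, and absolute moments of order $8+\eta$ bounded by a constant, for some $\eta>0$. They need not be identically distributed, and no relation is assumed between different values of $n$. We set $\W=\frac1n\X\X^\dagger$.

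\begin{assumption}[Boundedness]
\label{as:bound}
$\limsup_n\|\C\|<\infty$ and $\limsup_n\|\frac1n\sum_j\C^{-1/2}\ba_j\ba_j^\dagger\C^{-1/2}\|<\infty$.
\end{assumption}

\begin{assumption}[Growth rate]
\label{as:growth}
The ratios $\varepsilon_n$ and $c_n=N/n$ have limits $\varepsilon\in[0,1)$ and $c\in(0,1-\varepsilon)$.
\end{assumption}

Three functions in the sequel share the same monotonicity properties, so we give these a name.

\begin{definition}
A \emph{weight function} is a continuous non-increasing function $f:[0,\infty)\to(0,\infty)$ such that $xf(x)$ is strictly increasing. It therefore satisfies
\begin{equation}
\label{eq:weight}
 f(x)/t<f(tx)\le f(x)\qquad\text{for all } x\ge0,\ t>1 .
\end{equation}
\end{definition}

Fix a weight function $u$ such that $\phi(x)=xu(x)$ has a limit $\phi_\infty\in((1-\varepsilon)^{-1},c^{-1})$ at infinity. Maronna's estimator $\Chat$ is a positive definite solution of
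\begin{equation}
\label{eq:maronna}
 \Z=\frac1n\sum_{i=1}^n u\Big(\frac1N\z_i^\dagger\Z^{-1}\z_i\Big)\z_i\z_i^\dagger .
\end{equation}
The question is which weight each observation receives in this sum, since the weights determine how far the outliers are suppressed.

\section{Main Result}
\label{sec:main}

Since $c\phi_\infty<1$, the function $g(x)=x/(1-c\phi(x))$ is a continuous increasing bijection of $[0,\infty)$. Put
\[
 v(s)=u(g^{-1}(s)),\qquad \tilde v(s)=\frac{(1-\varepsilon)v(s)}{1+csv(s)} .
\]

\begin{theorem}[Asymptotic Behavior, {\cite[Thm.~1]{MCM}}]
\label{thm}
Under Assumptions~\ref{as:bound}--\ref{as:growth}, the system
\begin{equation}
\label{eq:system}
\begin{aligned}
 \gamma_n&=\frac1N\tr\C\Big(\tilde v(\gamma_n)\C+\frac1n\sum_{j}v(\alpha_{j,n})\ba_j\ba_j^\dagger\Big)^{-1},\\
 \alpha_{i,n}&=\frac1N\ba_i^\dagger\Big(\tilde v(\gamma_n)\C+\frac1n\sum_{j\ne i}v(\alpha_{j,n})\ba_j\ba_j^\dagger\Big)^{-1}\ba_i,\qquad 1\le i\le n-m,
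\end{aligned}
\end{equation}
has exactly one nonnegative solution. Almost surely, for all large $n$, equation \eqref{eq:maronna} has exactly one positive definite solution $\Chat$. With
\[
 \Shat=v(\gamma_n)\frac1n\sum_{i=1}^m\y_i\y_i^\dagger+\frac1n\sum_{j=1}^{n-m}v(\alpha_{j,n})\ba_j\ba_j^\dagger ,
\]
we have $\|\Chat-\Shat\|\toas0$, and hence $\max_i|\lambda_i(\Chat)-\lambda_i(\Shat)|\toas0$.
\end{theorem}

\begin{remark}[Functions $v$ and $\tilde v$]
\label{rem:v}
For $s=g(x)$ we have $sv(s)=\phi(x)/(1-c\phi(x))$, which is strictly increasing in $s$. It follows that
\begin{equation}
\label{eq:ginv}
 g^{-1}(s)=\frac{s}{1+csv(s)},\qquad s\tilde v(s)=(1-\varepsilon)\phi(g^{-1}(s)),
\end{equation}
and that $v$ and $\tilde v$ are weight functions.
\end{remark}

\begin{remark}[Relative error]
\label{rem:relative}
We shall prove that, for each $t>1$, almost surely for all large $n$,
\begin{equation}
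\label{eq:sandwich}
 t^{-1}\Shat\preceq\Chat\preceq t\,\Shat .
\end{equation}
The proof of \eqref{eq:sandwich} uses Assumption~\ref{as:bound} only through its consequence $\limsup_n\max_j\frac1N\ba_j^\dagger\C^{-1}\ba_j<\infty$. So \eqref{eq:sandwich} remains true when, for instance, a positive fraction of the data consists of copies of one such outlier.
\end{remark}

The idea is to substitute $\Shat$ into \eqref{eq:maronna}. By monotonicity, \eqref{eq:sandwich} holds as soon as the weights $u(\frac1N\z_i^\dagger\Shat^{-1}\z_i)$ are uniformly close to those that define $\Shat$. This is a statement about an explicit random matrix, in which the estimator no longer appears.

To check it, observe that $\Shat$ differs from the matrix inverted in the first line of \eqref{eq:system} only in having $m$ rank-one terms in place of $\tilde v(\gamma_n)\C$. We set aside a small part $\rho\C$ of the latter, to keep all inverses under control, and exchange the rest for the samples in $m$ equal portions. The formula for $\tilde v$ gives precisely the rate of exchange at which each step leaves the inverse unchanged on average, to first order. The inverse therefore evolves nearly as a martingale with small increments, and its quadratic forms end close to where they started.

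\section{Discussion and Concluding Remarks}
\label{sec:conclusion}

Three classical facts enter the proof: a moment bound for quadratic forms, Burkholder's inequality, and the Bai--Yin bounds on the spectrum of the single matrix $\W$. None of them involves the outliers or the function $u$, and the first and third are also used in \cite{MCM}. The results that the original proof draws from \cite{CPS15,Wagner,Hachem,KT}, and the leave-one-out eigenvalue bound of \cite{CPS14}, are no longer required. There is no extraction of subsequences, no case distinction on whether a legitimate sample or an outlier has the extreme weight, and no special treatment of outliers with $\alpha_{j,n}\to0$.

Like the original, the argument gives no rate of convergence: $u$ is only assumed continuous, and $\rho$ tends to zero after $n$ tends to infinity. It also needs the strict inequality in \eqref{eq:weight}, so Tyler's choice $u(x)=1/x$ remains outside its scope, as it is in \cite{MCM}.

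\appendices

\section{Proof of Theorem~\ref{thm}}
\label{app:proof}

It suffices to prove the existence and uniqueness statements and \eqref{eq:sandwich}. Indeed, \eqref{eq:sandwich} gives
\[
 \|\Chat-\Shat\|\le(t-1)\|\Shat\|\le(t-1)\,u(0)\|\C\|\Big(\|\W\|+\Big\|\frac1n\sum_j\C^{-1/2}\ba_j\ba_j^\dagger\C^{-1/2}\Big\|\Big).
\]
The factor multiplying $t-1$ is almost surely bounded, by Assumption~\ref{as:bound} and fact (F3) of Appendix~\ref{app:rmt}. We then let $t\downarrow1$ along a sequence. The claim on eigenvalues follows from Weyl's inequality.

Multiplying every observation by $\C^{-1/2}$ leaves the solutions of \eqref{eq:system} unchanged, and transforms $\Shat$ and the solutions of \eqref{eq:maronna} by the same congruence. We may thus take $\C=\I$, so that $\y_i=\x_i$. By Assumption~\ref{as:bound}, $\max_j\frac1N\|\ba_j\|^2$ is then bounded.

\subsection{Existence, uniqueness and boundedness of the weights}

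The following lemma is essentially due to Yates \cite{Yates}.

\begin{lemma}[Comparison]
\label{lem:comp}
Define $\h:[0,\infty)^\ell\to[0,\infty)^\ell$ by
\[
 h_i(\br)=\tr\bP_i\Big(\sum_jf_j(r_j)\bP_{ij}\Big)^{-1},
\]
where the $f_j$ are weight functions, $\bP_i,\bP_{ij}\succeq0$, and $\sum_j\bP_{ij}\succ0$ for each $i$. Suppose that $\h(\br^+)\le\br^+$ for some $\br^+$. Then $\h$ has exactly one fixed point $\br^*$, and $\br^*\le\br^+$. Moreover, $\br^-\le\br^*$ whenever $\br^-\le\h(\br^-)$.
\end{lemma}

\begin{proof}
The map $\h$ is continuous and order preserving, so its iterates from $\br^+$ decrease to a fixed point. Now let $\br^*$ be any fixed point and let $\br^-\le\h(\br^-)$. If $\bP_i=0$, then $r_i^-=r_i^*=0$. For the other indices $r_i^*>0$, and \eqref{eq:weight} gives $h_i(t\br^*)<th_i(\br^*)$ for $t>1$. If the largest of their ratios, $t=r_i^-/r_i^*$, exceeded one, we would get
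\[
 r_i^-\le h_i(\br^-)\le h_i(t\br^*)<tr_i^*=r_i^- ,
\]
which is absurd. Hence $\br^-\le\br^*$. In particular, any two fixed points bound each other.
\end{proof}

By Remark~\ref{rem:v}, the right-hand side of \eqref{eq:system} is a map of this form. By \eqref{eq:ginv} and $(1-\varepsilon)\phi_\infty>1$, there is a constant $\bar\gamma$ with $\bar\gamma\,\tilde v(\bar\gamma)=1$. At the point
\[
 \br^+=\bar\gamma\,\big(1,\tfrac1N\|\ba_1\|^2,\ldots,\tfrac1N\|\ba_{n-m}\|^2\big),
\]
every matrix inverted in \eqref{eq:system} is at least $\bar\gamma^{-1}\I$, so $\h(\br^+)\le\br^+$. Thus \eqref{eq:system} has a unique solution, and it lies below $\br^+$. Writing $w=v(\gamma_n)$ and $\beta=\tilde v(\gamma_n)$, we obtain, for a constant $L$,
\begin{equation}
\label{eq:bounds}
 \gamma_n\le L,\qquad\max_j\alpha_{j,n}\le L,\qquad 1/\bar\gamma\le\beta\le w\le u(0).
\end{equation}

\subsection{Convergence of $\Chat-\Shat$}

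For $\br\in[0,\infty)^n$ let $\Z(\br)=\frac1n\sum_iu(r_i)\z_i\z_i^\dagger$. Define $\bar\q\in[0,L]^n$ by $\bar q_i=g^{-1}(\gamma_n)$ for $i\le m$ and $\bar q_{m+j}=g^{-1}(\alpha_{j,n})$. Then
\[
 \Shat=\Z(\bar\q)=\A+w\W,\qquad \A=\frac1n\sum_jv(\alpha_{j,n})\ba_j\ba_j^\dagger .
\]
In this subsection, all statements hold almost surely and for $n$ large. By (F3), $\W\succeq\xi\I$, so we may define $q_i=\frac1N\z_i^\dagger\Shat^{-1}\z_i$.

\medskip\noindent\emph{Step 1: $\Shat$ nearly solves \eqref{eq:maronna}.} We claim that
\begin{equation}
\label{eq:claim}
 \max_{i\le n}|q_i-\bar q_i|\toas0 .
\end{equation}
Let $\T=(\A+\beta\I)^{-1}$. By \eqref{eq:system} and the Sherman--Morrison formula,
\begin{equation}
\label{eq:T}
 \frac1N\tr\T=\gamma_n,\qquad \frac1N\ba_j^\dagger\T\ba_j=\frac{\alpha_{j,n}}{1+c_n\alpha_{j,n}v(\alpha_{j,n})} .
\end{equation}
Fix a small $\rho>0$. In this step $K$ does not depend on $\rho$. Define $\tau$ by the first equation below; the second restates $\beta=\tilde v(\gamma_n)$:
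\[
 \frac1\tau=\frac{1-\varepsilon_n}{\beta-\rho}-c_n\gamma_n,\qquad\qquad \frac1w=\frac{1-\varepsilon}{\beta}-c\gamma_n .
\]
By \eqref{eq:bounds}, the two right-hand sides differ by at most $K\rho$ for large $n$, and $1/w\ge1/u(0)$. For $\rho$ small enough, therefore, $0<\tau\le2u(0)$ and $|\tau-w|\le K\rho$.

The definition of $\tau$ is exactly hypothesis \eqref{eq:balance} of Lemma~\ref{lem:exchange} in Appendix~\ref{app:rmt}. We apply that lemma to $\G=(\A+\rho\I+\tau\W)^{-1}$ and $\e_j=\ba_j/\sqrt N$. It shows that, uniformly in the index, $\frac1N\x_i^\dagger\G\x_i=\gamma_n/(1+c_n\tau\gamma_n)+o(1)$ and $\frac1N\ba_j^\dagger\G\ba_j=\frac1N\ba_j^\dagger\T\ba_j+o(1)$. Using \eqref{eq:T}, \eqref{eq:bounds} and the formula for $g^{-1}$ in \eqref{eq:ginv}, we get
\[
 \max_{i\le n}\Big|\frac1N\z_i^\dagger\G\z_i-\bar q_i\Big|\le K\rho .
\]
Next, $\G^{-1}-\Shat=\rho\I+(\tau-w)\W$ and $\Shat\succeq w\W\succeq w\xi\I$. Hence $\G^{-1}$ lies between $(1-K\rho)\Shat$ and $(1+K\rho)\Shat$, that is,
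\[
 (1-K\rho)\G\preceq\Shat^{-1}\preceq(1+K\rho)\G .
\]
The last two displays give $\limsup_n\max_i|q_i-\bar q_i|\le K\rho$. The left-hand side does not involve $\rho$, so \eqref{eq:claim} follows by letting $\rho\downarrow0$ along a sequence.

\medskip\noindent\emph{Step 2: comparison.} Fix $t>1$. By \eqref{eq:weight}, the continuous functions $u(tx)-u(x)/t$ and $tu(x)-u(x/t)$ have positive minima on $[0,L+1]$. By \eqref{eq:claim}, this interval contains every $q_i$, and $\max_i|u(q_i)-u(\bar q_i)|\to0$ by uniform continuity. Consequently $u(tq_i)\ge u(\bar q_i)/t$ and $u(q_i/t)\le tu(\bar q_i)$ for all $i$, and so
\begin{equation}
\label{eq:barriers}
 t^{-1}\Shat\preceq\Z(t\q)\preceq\Z(\q/t)\preceq t\,\Shat .
\end{equation}
Let $h_i(\br)=\frac1N\z_i^\dagger\Z(\br)^{-1}\z_i$. Since $\W\succ0$, this map has the form required in Lemma~\ref{lem:comp}, and $\br\mapsto\Z(\br)$ is a bijection from its fixed points onto the positive definite solutions of \eqref{eq:maronna}. Inverting \eqref{eq:barriers} gives
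\[
 \h(t\q)\le t\q,\qquad \h(\q/t)\ge\q/t .
\]
By Lemma~\ref{lem:comp}, $\h$ has exactly one fixed point $\br^*$, and $\q/t\le\br^*\le t\q$. Thus $\Chat=\Z(\br^*)$ exists, is unique, and satisfies $\Z(t\q)\preceq\Chat\preceq\Z(\q/t)$. With \eqref{eq:barriers}, this proves \eqref{eq:sandwich} and the theorem.\hfill$\square$

\section{Random Matrix Results}
\label{app:rmt}

Let $p=4+\eta/2$. We use the following classical facts.
\begin{itemize}
\item[(F1)] \emph{Quadratic forms} \cite[Lemma~B.26]{BS}. Let $\x$ have independent entries with mean zero, variance one and bounded moments of order $2p$. For deterministic $\B$, $\|\x^\dagger\B\x-\tr\B\|_p\le K\|\B\|_F$. In particular, $\|\x^\dagger\B\x\|_p\le K\tr\B$ if $\B\succeq0$.
\item[(F2)] \emph{Burkholder's inequality} \cite[Lemma~2.12]{BS}, followed by Minkowski's. Martingale differences $Y_k$ satisfy $\|\sum_kY_k\|_p\le K(\sum_k\|Y_k\|_p^2)^{1/2}$.
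\item[(F3)] \emph{Extreme eigenvalues.} Under Assumption~\ref{as:growth} there is a constant $\xi>0$ such that, almost surely, $\xi\I\preceq\W\preceq\xi^{-1}\I$ for all large $n$.
\end{itemize}
For entries taken from an i.i.d.\ array, (F3) is contained in the Bai--Yin theorem \cite{BY}, \cite[Ch.~5]{BS}, by which the extreme eigenvalues of $\W$ tend almost surely to $(\sqrt{1-\varepsilon}\pm\sqrt c)^2$. For completeness, Appendix~\ref{app:edges} checks it for general independent entries.

\begin{lemma}[Exchange]
\label{lem:exchange}
Let Assumption~\ref{as:growth} hold and fix $\rho>0$. For each $n$, let $\A\succeq0$ and $\beta,\tau>0$ be deterministic, with $\tau$ bounded in $n$. Set
\[
 \T=(\A+\beta\I)^{-1},\qquad\gamma=\frac1N\tr\T,\qquad\G=(\A+\rho\I+\tau\W)^{-1},
\]
and suppose that
\begin{equation}
\label{eq:balance}
 \beta=\rho+\frac{m\tau}{n+N\tau\gamma}.
\end{equation}
Then, for any family of at most $n$ deterministic vectors $\e_j$ with uniformly bounded norms,
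\[
 \max_j\big|\e_j^\dagger(\G-\T)\e_j\big|\toas0,\qquad
 \max_{i\le m}\Big|\frac1N\x_i^\dagger\G\x_i-\frac{\gamma}{1+c_n\tau\gamma}\Big|\toas0 .
\]
\end{lemma}

\begin{proof}
Here $K$ may depend on $\rho$. The function $b(s)=\tau/(n+N\tau s)$ satisfies $0\le b\le K/n$ and $|b'|\le K/n$ on $[0,\infty)$. Define
\[
 \G_k=\Big(\A+\big(\beta-kb(\gamma)\big)\I+\frac\tau n\sum_{i\le k}\x_i\x_i^\dagger\Big)^{-1},\qquad 0\le k\le m .
\]
For $k\ge1$, let $\R_k$ be the same matrix with the term $i=k$ omitted, and let $s_k=\frac1N\x_k^\dagger\R_k\x_k$. Hypothesis \eqref{eq:balance} says that $\beta-mb(\gamma)=\rho$. So all these matrices have norm at most $1/\rho$, and $\G_0=\T$, $\G_m=\G$. The resolvent identity and the Sherman--Morrison formula give
\begin{equation}
\label{eq:step}
\begin{aligned}
 \R_k-\G_{k-1}&=b(\gamma)\R_k\G_{k-1}=b(\gamma)\R_k^2-b(\gamma)^2\R_k^2\G_{k-1},\\
 \G_k-\R_k&=-b(s_k)\R_k\x_k\x_k^\dagger\R_k .
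\end{aligned}
\end{equation}

We shall bound
\[
 \Delta_k=\sup_{\D}\|\tr\D(\G_k-\T)\|_p ,
\]
where $\D$ ranges over deterministic matrices $\D\succeq0$ of trace one. Let $\E_{k-1}$ denote expectation given $\x_1,\ldots,\x_{k-1}$; these vectors determine $\R_k$. Write
\[
 s_k-\gamma=\Big(s_k-\frac1N\tr\R_k\Big)+\frac1N\tr(\R_k-\G_{k-1})+\frac1N\tr(\G_{k-1}-\T).
\]
Applying (F1) conditionally to the first term, \eqref{eq:step} to the second, and $\D=\I/N$ to the third, we find
\begin{equation}
\label{eq:s}
 \|s_k-\gamma\|_p\le Kn^{-1/2}+\Delta_{k-1}.
\end{equation}

Now fix $\D$ and put $\B_k=\R_k\D\R_k\succeq0$, so that $\tr\B_k\le\rho^{-2}$. By \eqref{eq:step}, the increment $d_k=\tr\D(\G_k-\G_{k-1})$ equals
\[
 d_k=b(\gamma)\tr\B_k-b(s_k)\,\x_k^\dagger\B_k\x_k+\theta_k,\qquad|\theta_k|\le Kn^{-2}.
\]
Hence $\|d_k\|_p\le K/n$ by (F1). Since $\tr\B_k=\E_{k-1}[\x_k^\dagger\B_k\x_k]$, the Cauchy--Schwarz inequality and (F1) also give
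\[
 |\E_{k-1}d_k|\le\frac Kn\,\E_{k-1}\big[|s_k-\gamma|\,\x_k^\dagger\B_k\x_k\big]+\frac K{n^2}
 \le\frac Kn\big(\E_{k-1}|s_k-\gamma|^2\big)^{1/2}+\frac K{n^2}.
\]
By Jensen's inequality and \eqref{eq:s}, $\|\E_{k-1}d_k\|_p\le\frac Kn(n^{-1/2}+\Delta_{k-1})$. We sum these conditional means by the triangle inequality, and the martingale differences $d_k-\E_{k-1}d_k$ by (F2). Taking the supremum over $\D$ yields
\[
 \Delta_k\le Kn^{-1/2}+\frac Kn\sum_{l<k}\Delta_l ,
\]
and, by induction on $k$ (the discrete Gronwall inequality),
\begin{equation}
\label{eq:gronwall}
 \Delta_k\le Kn^{-1/2}(1+K/n)^k\le Ke^Kn^{-1/2},\qquad k\le m .
\end{equation}

Taking $\D$ of rank one gives $\|\e_j^\dagger(\G-\T)\e_j\|_p\le Kn^{-1/2}$. Next, \eqref{eq:step} gives $\frac1N\x_m^\dagger\G\x_m=s_m/(1+c_n\tau s_m)$, which is a $1$-Lipschitz function of $s_m\ge0$. So \eqref{eq:s} and \eqref{eq:gronwall} show that
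\[
 \Big\|\frac1N\x_i^\dagger\G\x_i-\frac{\gamma}{1+c_n\tau\gamma}\Big\|_p\le Kn^{-1/2}
\]
for $i=m$. Any sample can be inserted last without changing $\G$ or the constants, so this holds for every $i\le m$. By Markov's inequality and a union bound, each maximum in the statement exceeds a given positive level with probability $O(n^{1-p/2})=O(n^{-1-\eta/4})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Extreme Eigenvalues}
\label{app:edges}

This appendix verifies (F3) by standard arguments. It is needed only when the entries of $\X$ do not come from an i.i.d.\ array.

\medskip\noindent\emph{Upper bound.} By treating real and imaginary parts separately, we may assume that $\X$ is real. For a matrix with independent centered entries, Lata{\l}a's theorem \cite{Latala} bounds $\E\|\X\|$ by a universal constant times
\[
 \max_i\Big(\sum_j\E X_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\E X_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\E X_{ij}^4\Big)^{1/4},
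\]
which is $O(\sqrt n)$ here. Let $\X'$ be $\X$ with the entries of modulus above $n^{2/5}$ set to zero. Then $\Pr[\X'\ne\X]=O(n^{-6/5})$, so the median of $\|\X'\|$ is $O(\sqrt n)$. By Talagrand's inequality \cite{Talagrand}, a convex $1$-Lipschitz function of independent variables in $[-M,M]$ exceeds its median by $s$ with probability at most $4e^{-s^2/(16M^2)}$. We apply this to $\|\X'\|$ with $M=n^{2/5}$ and $s=\sqrt n$. The Borel--Cantelli lemma then gives a constant $\Lambda$ such that, almost surely, $\|\W\|\le\Lambda^2$ for all large $n$.

\medskip\noindent\emph{Lower bound.} Write $\W=\W_1+\W_2$, where $\W_1$ collects the first $m_1=\lfloor(m+N)/2\rfloor$ samples and $\W_2$ the other $m_2=m-m_1$. Then $\lim N/m_1<1$, and $m_2\ge8\kappa^2n$ for some $\kappa>0$ and all large $n$. The Mar\v{c}enko--Pastur law holds almost surely for independent standardized entries under Lindeberg's condition \cite[Thm.~3.10]{BS}, which our moment bound implies. For a ratio below one its support excludes zero. So, for some $\xi_1>0$, the eigenvectors of $\W_1$ with eigenvalue below $\xi_1$ span a space $V$ of dimension $o(n)$, almost surely.

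For a fixed unit vector $\e$, the variable $|\x_i^\dagger\e|^2$ has mean one and, by (F1), bounded second moment. Hence $\E\min\{|\x_i^\dagger\e|^2,M\}\ge3/4$ for a constant $M$, and Hoeffding's inequality gives
\[
 \Pr[\e^\dagger\W_2\e<4\kappa^2]\le e^{-m_2/(8M^2)}.
\]
Let $\delta=\min\{1/2,\kappa/(3\Lambda)\}$. Given $\W_1$, choose a $\delta$-net of the unit sphere of $V$ with at most $(3/\delta)^{2\dim V}$ points. On the event $\dim V\le\theta n$, with $\theta>0$ a small enough constant, the union bound over this net is exponentially small. Thus, almost surely for all large $n$, $\|\W_2^{1/2}\e\|\ge2\kappa$ at every point of the net.

Let $\y$ be any unit vector. If its distance to $V$ is at least $\delta$, then $\y^\dagger\W_1\y\ge\xi_1\delta^2$. Otherwise it lies within $3\delta$ of the net, and $\|\W_2^{1/2}\y\|\ge2\kappa-3\delta\Lambda\ge\kappa$. Therefore $\W\succeq\min\{\xi_1\delta^2,\kappa^2\}\I$.\hfill$\square$

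\begin{thebibliography}{99}

\bibitem{Huber} P.~J. Huber, ``Robust estimation of a location parameter,'' \emph{Ann. Math. Stat.}, vol.~35, pp. 73--101, 1964.

\bibitem{Maronna} R.~A. Maronna, ``Robust M-estimators of multivariate location and scatter,'' \emph{Ann. Stat.}, vol.~4, pp. 51--67, 1976.

\bibitem{Tyler} D.~E. Tyler, ``A distribution-free M-estimator of multivariate scatter,'' \emph{Ann. Stat.}, vol.~15, pp. 234--251, 1987.

\bibitem{CPS14} R.~Couillet, F.~Pascal, and J.~W. Silverstein, ``Robust estimates of covariance matrices in the large dimensional regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp. 7269--7278, 2014.

\bibitem{CPS15} R.~Couillet, F.~Pascal, and J.~W. Silverstein, ``The random matrix regime of Maronna's M-estimator with elliptically distributed samples,'' arXiv:1311.7034, 2013.

\bibitem{ZCS} T.~Zhang, X.~Cheng, and A.~Singer, ``Marchenko--Pastur law for Tyler's and Maronna's M-estimators,'' arXiv:1401.3424, 2014.

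\bibitem{MCM} D.~Morales-Jimenez, R.~Couillet, and M.~R. McKay, ``Large dimensional analysis of robust M-estimators of covariance with outliers,'' arXiv:1503.01245, 2015.

\bibitem{Auguin} N.~Auguin, D.~Morales-Jimenez, M.~R. McKay, and R.~Couillet, ``Large-dimensional behavior of regularized Maronna's M-estimators of covariance matrices,'' arXiv:1804.09912, 2018.

\bibitem{LC} C.~Louart and R.~Couillet, ``A concentration of measure and random matrix approach to large dimensional robust statistics,'' arXiv:2006.09728, 2020.

\bibitem{RKN} E.~Romanov, G.~Kur, and B.~Nadler, ``Tyler's and Maronna's M-estimators: Non-asymptotic concentration results,'' arXiv:2206.10167, 2022.

\bibitem{Wagner} S.~Wagner, R.~Couillet, M.~Debbah, and D.~T.~M. Slock, ``Large system analysis of linear precoding in correlated MISO broadcast channels under limited feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, pp. 4509--4537, 2012.

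\bibitem{Hachem} W.~Hachem, P.~Loubaton, X.~Mestre, J.~Najim, and P.~Vallet, ``A subspace estimator for fixed rank perturbations of large random matrices,'' \emph{J. Multivar. Anal.}, vol.~114, pp. 427--447, 2013.

\bibitem{KT} J.~T. Kent and D.~E. Tyler, ``Redescending M-estimates of multivariate location and scatter,'' \emph{Ann. Stat.}, vol.~19, pp. 2102--2119, 1991.

\bibitem{Yates} R.~D. Yates, ``A framework for uplink power control in cellular radio systems,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~13, pp. 1341--1347, 1995.

\bibitem{MP} V.~A. Mar\v{c}enko and L.~A. Pastur, ``Distribution of eigenvalues for some sets of random matrices,'' \emph{Math. USSR-Sb.}, vol.~1, pp. 457--483, 1967.

\bibitem{CM} C.~Cheng and A.~Montanari, ``Dimension free ridge regression,'' arXiv:2210.08571, 2022.

\bibitem{BS} Z.~D. Bai and J.~W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd~ed. New York: Springer, 2010.

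\bibitem{BY} Z.~D. Bai and Y.~Q. Yin, ``Limit of the smallest eigenvalue of a large dimensional sample covariance matrix,'' \emph{Ann. Probab.}, vol.~21, pp. 1275--1294, 1993.

\bibitem{Latala} R.~Lata{\l}a, ``Some estimates of norms of random matrices,'' \emph{Proc. Amer. Math. Soc.}, vol.~133, pp. 1273--1282, 2005.

\bibitem{Talagrand} M.~Talagrand, ``A new look at independence,'' \emph{Ann. Probab.}, vol.~24, pp. 1--34, 1996.

\end{thebibliography}

\end{document}
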